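\documentclass[12pt]{article}
\usepackage[paper=letterpaper,hmargin=1.25in,top=1.25in,bottom=1.0in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newenvironment{proof}{\noindent\textbf{Proof.\ }}{\qed}

\title{\textbf{Counting $t$-ary trees with a given path length, one level at a time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of Seroussi's theorem that there
are $\exp\big(h(t^{-1})\,t\log t\,\frac{p}{\log p}\,(1+o(1))\big)$
$t$-ary trees with path length $p$, where $h$ denotes binary entropy.
For each large $p$, we write down one sequence of level sizes that has
path length exactly $p$ and is shared by enough trees to give the lower
bound. These trees are counted by a product of binomial coefficients.
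The error terms are the same as in the original proof.

\vspace{6mm}

\noindent\textbf{Key words\ \ }$t$-ary trees; path length; profile;
universal types
\end{abstract}

\section{Introduction}

The path length of a rooted tree, that is, the total depth of its nodes,
is a standard measure of cost in the analysis of
algorithms~\cite[Sec.~2.3.4.5]{Knuth}. It is usually studied with the
number of nodes held fixed. Counting trees by path length, with the
number of nodes left free, is a problem that comes from data
compression. The Lempel--Ziv parsing~\cite{LZ78} cuts a sequence over
$t$ letters into phrases that form a $t$-ary tree, and the path length
of this tree is the total length of the phrases. The number of trees
therefore governs the number of possible dictionaries, and of
\emph{universal types} in the sense of~\cite{SerTypes}.
Seroussi~\cite{SerTrees} determined its logarithm asymptotically. The
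purpose of this note is to give a simpler proof of his result.

We begin with notation. Throughout, $t\geq 2$ is a fixed integer. By a
\emph{$t$-ary tree} we mean a finite rooted tree in which every node has
$t$ ordered \emph{slots}, each of them either vacant or occupied by one
child. The \emph{depth} of a node is its distance from the root, and the
nodes of depth $j$ form \emph{level} $j$. If level $j$ has $D_j$ nodes,
the tree has \emph{profile} $(D_0,D_1,\ldots)$ and \emph{path length}
$\sum_j jD_j$. Trailing zeros of a profile may be omitted. We write
$C_t(n)$ for the number of $t$-ary trees with $n$ nodes, and $L_t(p)$
for the number with path length $p$.

Let $h(x)=-x\log x-(1-x)\log(1-x)$. Here $\log$ and $\exp$ refer to any
one fixed base greater than $1$, and implied constants may depend on
this base and on $t$.

\begin{theorem}[Seroussi~\cite{SerTrees}]\label{th:main}
Put $\alpha=h(t^{-1})\,t\log t$. As the integer $p$ tends to infinity,
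\[
L_t(p)=\exp\Big(\frac{\alpha p}{\log p}\,\big(1+o(1)\big)\Big).
\]
\end{theorem}

The proof, in Section~\ref{sec:proof}, consists of an upper and a lower
bound on $\log L_t(p)$. Their relative errors are
$O(\log\log p/\log p)$ and $O((\log p)^{-1/2})$, respectively, as
in~\cite{SerTrees}.

The lower bound is the substantial part. In~\cite{SerTrees} it is
obtained by permuting distinct subtrees of equal size among the leaves
of a balanced tree. The analysis uses the asymptotics of the generalized
Catalan numbers and an estimate of the average path length of a random
tree, drawn from~\cite{FlajOdl}. The construction reaches only a sparse
set of values of $p$. The remaining values are treated in three cases,
with the help of an adjustable subtree and a second family of trees. For
$t=2$, Knessl and Szpankowski~\cite{KnesslSzpa} derived a finer
expansion by the WKB method, which rests on unproved assumptions about
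the form of the answer.

We keep from~\cite{SerTrees} the plan of the upper bound, and the idea of
a balanced top with the variable part of the tree below it. The
difference is that we choose levels instead of subtrees. A level of $N$
nodes can be followed by another level of $N$ nodes in $\binom{tN}{N}$
ways, and the choice has no effect on the path length. A band of such
levels supplies all the trees we need, and one division with remainder
makes the path length exactly $p$. No estimates for random trees are
needed, nor the formula for $C_t(n)$, nor Stirling's approximation.

\section{Proof of the main result}\label{sec:proof}

We use three standard facts, whose proofs are included for completeness.
For binary trees, the formula in (i) can be found, for example,
in~\cite{BMC}, and the level-order encoding that gives (ii)
in~\cite{Jacobson}.

\begin{lemma}\label{lem:basic}
\begin{description}
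\item{(i)} For nonnegative integers $D_0=1,D_1,\ldots,D_r$, the number
of $t$-ary trees with profile $(D_0,\ldots,D_r)$ is
$\prod_{j=1}^{r}\binom{tD_{j-1}}{D_j}$.
\item{(ii)} $C_t(n)\leq\binom{tn}{n}$ for all $n\geq 1$.
\item{(iii)} A $t$-ary tree with path length $p$ has at most $p/m+t^m$
nodes, for every integer $m\geq 1$.
\end{description}
\end{lemma}

\begin{proof}
(i) Level $j$ is formed by choosing $D_j$ of the $tD_{j-1}$ slots of
level $j-1$.

(ii) List the $n$ nodes level by level, from left to right, and list
their $tn$ slots in the same order. Exactly $n-1$ slots are occupied.
Their positions determine the tree, because the $i$-th occupied slot
holds node $i+1$. Hence $C_t(n)\leq\binom{tn}{n-1}\leq\binom{tn}{n}$.

(iii) Fewer than $t^m$ nodes have depth less than $m$, and at most $p/m$
nodes have depth $m$ or more.
\end{proof}

Put $\gamma=t^t/(t-1)^{t-1}$, so that $\gamma\geq 2$ and
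$\log\gamma=t\,h(t^{-1})$. We need the following bounds, familiar from
the method of types~\cite{Csiszar}:
\begin{equation}\label{eq:binom}
\frac{\gamma^n}{tn+1}\;\leq\;\binom{tn}{n}\;\leq\;\gamma^n .
\end{equation}
To see them, expand $t^{tn}=\sum_{i=0}^{tn}\binom{tn}{i}(t-1)^{tn-i}$.
The ratio of term $i$ to term $i-1$ is $(tn-i+1)/(i(t-1))$, which is at
least $1$ exactly when $i\leq n$. So term $n$ is the largest of the
$tn+1$ terms, and dividing by $(t-1)^{tn-n}$ gives~(\ref{eq:binom}).

\medskip
\noindent\textbf{Proof of Theorem~\ref{th:main}.}
Let $p$ be large, and write $\lambda=\log_t p$. Since
$\alpha p/\log p=(p/\lambda)\log\gamma$, we must show that
$\log_\gamma L_t(p)=(p/\lambda)(1+o(1))$.

\medskip
\textbf{(a) Upper bound:}
$\log_\gamma L_t(p)\leq(p/\lambda)\big(1+O(\lambda^{-1}\log\lambda)\big)$.

By Lemma~\ref{lem:basic}(ii),(iii) and~(\ref{eq:binom}), for every
integer $m\geq 1$,
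\[
L_t(p)\;\leq\sum_{1\leq n\leq p/m+t^m}\gamma^n\;\leq\;2\gamma^{\,p/m+t^m}.
\]
Take $m=\lfloor\log_t(p/\lambda^2)\rfloor$. Then
$m=\lambda-O(\log\lambda)$ and $t^m\leq p/\lambda^2$, and the bound
follows.

\medskip
\textbf{(b) Lower bound:}
$\log_\gamma L_t(p)\geq(p/\lambda)\big(1-O(\lambda^{-1/2})\big)$.

This time take $m=\lfloor\log_t(p/\lambda^{3/2})\rfloor$, and let
$N=t^m$. Thus $m=\lambda-O(\log\lambda)$ and
$N=\Theta(p/\lambda^{3/2})$. We let the levels grow as fast as possible
until they have $N$ nodes, and keep them at that width for as long as
the path length allows. Formally, put
\[
w_j=\min(t^j,N),\qquad P_i=\sum_{j=0}^{i}j\,w_j ,
\]
and define $d$ by $P_d\leq p<P_{d+1}$. Let $k=d-m-1$ be the number of
levels strictly between $m$ and $d$.

We first show that these levels hold about $p/\lambda$ nodes. Since
$w_0+\cdots+w_m<2N$, we have $P_{m+2}\leq 4(m+2)N=o(p)$, so $k\geq 1$.
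Also, $w_0+\cdots+w_{d+1}<(k+4)N$. Hence
\[
mkN\;\leq\;P_d\;\leq\;p\;<\;P_{d+1}\;\leq\;(d+1)(k+4)N .
\]
The left side gives $k=O(\sqrt{\lambda}\,)$, so
$d=\lambda+O(\sqrt{\lambda}\,)$. The right side then gives
\begin{equation}\label{eq:band}
kN\;\geq\;\frac{p}{d+1}-4N\;\geq\;
\frac{p}{\lambda}\big(1-O(\lambda^{-1/2})\big).
\end{equation}

Next, we use up the rest of the path length. As $0\leq p-P_d<(d+1)N$, we
can write
\[
p-P_d=a(d+1)+b,\qquad 0\leq a<N,\quad 0\leq b\leq d .
\]
Starting from $(w_0,\ldots,w_d)$, put $a$ nodes on level $d+1$, and move
$b$ nodes from level $d$ to level $d+1$. The resulting profile,
\[
(D_0,\ldots,D_{d+1})=(w_0,\,w_1,\,\ldots,\,w_{d-1},\;N-b,\;a+b),
\]
has path length $P_d+a(d+1)+b=p$. It satisfies
$0\leq D_j\leq tD_{j-1}$ for $1\leq j\leq d+1$. Indeed, $N\geq 3d$ for
large $p$, so the condition is clear for $j\leq d$, and for $j=d+1$ we
have $a+b\leq N+d\leq 2(N-d)\leq t(N-b)$.

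Every factor in the product of Lemma~\ref{lem:basic}(i) is therefore at
least $1$, and the $k$ factors with $m<j<d$ are equal to
$\binom{tN}{N}$. By~(\ref{eq:binom}),
\[
L_t(p)\;\geq\;\binom{tN}{N}^{k}\;\geq\;\frac{\gamma^{\,kN}}{(tN+1)^k}\,.
\]
Thus $\log_\gamma L_t(p)\geq kN-O(\lambda^{3/2})$, and~(\ref{eq:band})
completes the proof.\qed

\end{document}
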